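\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\op}{_{\mathrm{op}}}
\newcommand{\dK}{d_{\mathrm{K}}}

\title{Sharp Rates of Normal Approximation for the Sample Correlation Determinant under Arbitrary Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

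\begin{document}
\maketitle

\begin{abstract}
Let $\widehat R$ be the sample correlation matrix of $m+1$ independent Gaussian vectors in $\R^p$, where $2\le p\le m$ and the population correlation matrix $R$ is an arbitrary positive definite one. We show that $\log\det\widehat R-\log\det R$ is distributed like the same statistic under $R=I$ plus an independent normal variable, up to a Kolmogorov error of order
\[
\frac{\|R\|\op}{\sqrt{p^2+m\|R-I\|_F^2}}\ \le\ \frac1p+\frac1{\sqrt m}.
\]
The same bound holds for normal approximation when $p/m$ is bounded away from one. Otherwise there is one further term, which is already necessary when $R=I$. We also obtain Edgeworth expansions of every order, uniformly in $R$, $p$ and $m$. These results settle two problems posed by Zhao (2026). Examples show that the rate is attained throughout the range from $(mp)^{-1/2}$ to $m^{-1/2}$, and that the third cumulant can vanish in such a way that the fourth determines the exact error.
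\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X_1,\dots,X_n$ be i.i.d.~Gaussian vectors in $\R^p$ with correlation matrix $R$, let $\widehat R$ be their Pearson correlation matrix, and put $m=n-1$. This paper is about the distribution of
\[
T_R=\log\det\widehat R-\log\det R.
\]
The determinant of $\widehat R$ is the likelihood ratio criterion for testing that the $p$ coordinates are independent \cite{Wilks,Bartlett,Anderson}. The law of $T_I$ therefore gives the critical values of this test, and the law of $T_R$ gives its power. In addition, $-\frac12\log\det R$ is the total correlation, or multi-information, of $X_1$, and $-\frac12T_R$ is the error of its plug-in estimate.

When $R=I$, the determinant is a product of independent beta variables, and its high-dimensional limit theory is well developed \cite{JiangYang,JiangQi}. That representation is lost when $R\neq I$, because the sample variances used to standardize the data become dependent. Jiang \cite{Jiang} proved a central limit theorem for Gaussian data when the eigenvalues of $R$ stay above $1/2$. Parolya, Heiny and Kurowicka \cite{PHK} treated non-Gaussian data under bounds on the spectrum of $R$.

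The closest work on rates of convergence is by Zhao \cite{Zhao}. For $R=I$, that paper identifies the standardized third cumulant as the sharp scale of the Kolmogorov distance to the normal law, in all regimes from $p\ll m$ to $p=m$. For general $R$, it separates a Wishart leading term from a nonlinear remainder due to the sample variances. The resulting bound \cite[Theorem 5.2]{Zhao} holds for every positive definite $R$, but treating the remainder as a perturbation costs a cube root. Two problems are left open in \cite[Section 10]{Zhao}. The first is to replace this loss with an envelope of order $1/p+1/\sqrt m$. The second is to find an Edgeworth expansion for general $R$ that adapts to cancellation, so that the fourth cumulant takes over when the third vanishes.

\medskip
\noindent\textbf{Contributions.} We resolve both problems, with no condition on the spectrum of $R$.
\begin{enumerate}
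\item Theorem~\ref{thm:rate} shows that dependence acts on the law of $T_R$ as convolution with a normal law. The error is at most a constant times $1/p+1/\sqrt m$, even if $p=m$. A Berry--Esseen bound with no perturbative loss follows.

\item The rate is often much smaller than the proposed envelope. For instance, it is $(mp)^{-1/2}$ when $\|R\|\op$ is bounded and $\|R-I\|_F^2$ is of order $p$. Proposition~\ref{prop:examples} gives matching lower bounds.

\item Theorem~\ref{thm:edgeworth} gives Edgeworth expansions of all orders in terms of the exact cumulants of $T_R$. For equicorrelated data with correlation near $2/3$, the third cumulant passes through zero, and the error drops from order $m^{-1/2}$ to exact order $m^{-1}$.
\end{enumerate}

\noindent\textbf{Proof techniques.} We keep the sample variances inside the characteristic function. Their logarithms are replaced with Taylor polynomials of high fixed degree, which costs an arbitrarily large power of $1/m$. The log determinant is not approximated. Instead, we use the classical fact that multiplying a Wishart density by a power of the determinant shifts its shape parameter. Wishart moments are polynomials in the reciprocal of that parameter, so the shift may be imaginary. This is why the argument is insensitive to the near singularity of $\widehat R$ when $p$ is close to $m$.

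The cumulants of the polynomial part are sums over graphs with the entries of $R$ on their edges. Following the idea of Mingo and Speicher \cite{MingoSpeicher}, we write such a sum as a product of operators between tensor spaces. Their bound charges one factor $\|R\|\op$ for each edge, which is too much for strongly correlated data. Lemma~\ref{lem:graph} charges one factor for each vertex, and it also captures the cancellation against the case $R=I$. At low frequencies, we pass from cumulants to characteristic functions by a truncation argument of the kind developed in \cite{Saulis}. At high frequencies, we condition on the diagonal of the Bartlett decomposition. This freezes the determinant and leaves a polynomial in Gaussian variables whose gradient is unlikely to be small.

\medskip
\noindent\textbf{Notation and terminology.} The operator and Frobenius norms are $\|\cdot\|\op$ and $\|\cdot\|_F$, and $\|\cdot\|$ is the Euclidean norm. For a random variable $Y$, we write $\|Y\|_q$ for its $L^q$ norm and $\kappa_r(Y)$ for its $r$th cumulant. The Kolmogorov distance between the laws of $Y$ and $Y'$ is $\dK(Y,Y')=\sup_x|\P(Y\le x)-\P(Y'\le x)|$. The standard normal distribution function and density are $\Phi$ and $\phi$, the monic Hermite polynomials are $H_r$, and $\ii=\sqrt{-1}$. Constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on fixed auxiliary parameters such as the order of an expansion. They never depend on $m$, $p$ or $R$.

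\section{Main results}\label{sec:main}

The following assumption is in force throughout the paper.

\begin{assumption}[Sampling model]\label{A:model}
The vectors $X_1,\dots,X_n\in\R^p$ are i.i.d.~and Gaussian, their covariance matrix is positive definite, and $2\le p\le m=n-1$.
\end{assumption}

Put $A=R-I$ and $\nu=m-p+1$. The mean $\mu=\E T_R$ does not depend on $R$, as we recall in Section~\ref{sec:outline}. Define
\[
\sigma^2=\var(T_R),\qquad \gamma_r=\frac{\kappa_r(T_R)}{\sigma^r},\qquad \Delta_r=\kappa_r(T_R)-\kappa_r(T_I).
\]
Lemma~\ref{lem:null} shows that $\Delta_2\asymp\|A\|_F^2/m$, and in particular $\Delta_2\ge0$. Our rates are expressed through
\begin{equation}\label{eqn:epsdef}
\e=\frac{\|R\|\op}{\sqrt{p^2+m\|A\|_F^2}}\qquad\text{and}\qquad \eta=\e+\frac1{\nu\sigma}.
\end{equation}
Since $\|R\|\op\le1+\|A\|_F$, we always have
\begin{equation}\label{eqn:envelope}
\e\ \le\ \frac1p+\frac1{\sqrt m}.
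\end{equation}
Lastly, let $F_R(x)=\P(T_R-\mu\le\sigma x)$ and $\mathcal D_R=\sup_x|F_R(x)-\Phi(x)|$.

\begin{theorem}\label{thm:rate}
There is an absolute constant $C$ such that the following bounds hold under Assumption~\ref{A:model}.
\begin{enumerate}[(a)]
\item If $Z$ is standard normal and independent of $T_I$, then
\[
\dK\big(T_R,\ T_I+\sqrt{\Delta_2}\,Z\big)\ \le\ C\e.
\]
\item The error of normal approximation satisfies
\[
\mathcal D_R\ \le\ C\Big(\e+\frac{p^2}{m^2\nu\sigma^3}\Big).
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.} By Lemma~\ref{lem:null}(c), the second term in (b) is at most a constant times $\e m/\nu$. Hence, whenever $p/m$ is bounded away from one,
\[
\mathcal D_R\ \lesssim\ \e\ \le\ \frac1p+\frac1{\sqrt m}\qquad\text{for every }R.
\]
For $p$ close to $m$, the second term cannot be removed. It has the order of $|\kappa_3(T_I)|/\sigma^3$, which is the true size of $\mathcal D_R$ when $R=I$ \cite{Zhao}, and it is of order $(\log m)^{-3/2}$ if also $p=m$. Part (a) shows that this slow rate comes entirely from the null distribution. Since that distribution is explicit, (a) also approximates the power of the likelihood ratio test against every alternative with error $O(\e)$.

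\medskip
To state the higher order result, define polynomials $P_j$ by the formal identity
\[
\exp\Big(\sum_{r\ge3}\frac{\gamma_r}{r!}w^rh^{r-2}\Big)=\sum_{j\ge0}P_j(w)h^j.
\]
Let $\Psi_k$ be the function that vanishes at $-\infty$ and has Fourier--Stieltjes transform $\widehat\Psi_k(x)=e^{-x^2/2}\sum_{j=0}^kP_j(\ii x)$. For example,
\begin{equation}\label{eqn:psi2}
\Psi_1=\Phi-\frac{\gamma_3}6H_2\phi,\qquad \Psi_2=\Psi_1-\Big(\frac{\gamma_4}{24}H_3+\frac{\gamma_3^2}{72}H_5\Big)\phi.
\end{equation}

\begin{theorem}\label{thm:edgeworth}
Suppose Assumption~\ref{A:model} holds. For all integers $r\ge3$ and $k\ge1$,
\[
|\gamma_r|\le C_r\,\eta^{r-2}\qquad\text{and}\qquad \sup_{x\in\R}|F_R(x)-\Psi_k(x)|\le C_k\,\eta^{k+1},
\]
where the constants depend only on $r$ and $k$, respectively.
\end{theorem}

The functions $H_2\phi$, $H_3\phi$ and $H_5\phi$ are linearly independent, and $\sup|H_2\phi|=1/\sqrt{2\pi}$. Also, $\eta$ is bounded by an absolute constant (Lemma~\ref{lem:null}(c)). So \eqref{eqn:psi2} gives the following consequence.

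\begin{corollary}\label{cor:exact}
Let $c_*=\frac1{24}\sup|H_3\phi|\approx0.0229$. Under Assumption~\ref{A:model},
\[
\mathcal D_R=\frac{|\gamma_3|}{6\sqrt{2\pi}}+O(\eta^2),\qquad\quad \mathcal D_R=c_*|\gamma_4|+O(|\gamma_3|+\eta^3),
\]
and
\[
c\big(|\gamma_3|+|\gamma_4|\big)-C\eta^3\ \le\ \mathcal D_R\ \le\ C\big(|\gamma_3|+|\gamma_4|+\eta^3\big).
\]
\end{corollary}

\noindent\textbf{Remarks.} When $p/m$ is bounded away from one, we have $\eta\asymp\e$. The corollary shows that $\gamma_4$ determines the exact asymptotic error whenever $|\gamma_3|+\eta^3=o(|\gamma_4|)$, and the next section shows that this case occurs. All of our arguments use the Gaussian model in an essential way.

\section{Examples of sharpness and cancellation}\label{sec:examples}

We first give the leading terms of the cumulants that enter Corollary~\ref{cor:exact}. Let $q_i=(A^2)_{ii}$, and put
\begin{align*}
d_2&=\tr(A^2),\qquad\qquad d_3=2\tr(A^3)-3\sum_iq_i^2,\\
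d_4&=6\tr(A^4)-24\sum_iq_i(RA^2)_{ii}+12\sum_{i,j}q_iq_jR_{ij}^2+8\sum_iq_i^3.
\end{align*}
Also define $\tau>0$ by
\begin{equation}\label{eqn:taudef}
\tau^2=\frac{p^2}{m^2}+\frac{\|A\|_F^2}m.
\end{equation}

\begin{proposition}\label{prop:leading}
Up to errors of order $\tau^r\e^{r-2}/m$ for $r=2,3,4$, respectively, the numbers $\Delta_2,\Delta_3,\Delta_4$ are equal to
\[
\frac{2d_2}m,\qquad -\frac{4(d_3+3d_2)}{m^2},\qquad \frac{8(d_4+8d_3+12d_2)}{m^3}.
\]
\end{proposition}

The proof is in Section~\ref{sec:leading}. We now apply these formulas to matrices built from $R_b(\rho)$, the $b\times b$ correlation matrix with all off-diagonal entries equal to $\rho$.

\begin{proposition}\label{prop:examples}
Suppose that $p\le m/2$ and $m\to\infty$.
\begin{enumerate}[(a)]
\item Fix $\rho\in(0,1/2]$, and let $R$ be block diagonal with blocks $R_b(\rho)$, where $b\ge2$ divides $p$. Then $\mathcal D_R\asymp\e\asymp\sqrt{b/(mp)}$, with constants depending only on $\rho$.
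\item Fix $\rho\in(0,1)$ with $\rho\ne2/3$. If $R=R_p(\rho)$ and $p\to\infty$, then
\[
\mathcal D_R=(1+o(1))\frac{|3\rho-2|}{6\sqrt{\pi m}}.
\]
\item If $p\to\infty$, there are numbers $\rho_{m,p}\to2/3$ such that $R=R_p(\rho_{m,p})$ eventually has $\gamma_3=0$, and
\[
\mathcal D_R=(1+o(1))\frac{20c_*}{9m}.
\]
\end{enumerate}
\end{proposition}

\noindent\textbf{Remarks.} Part (b) shows that the term $m^{-1/2}$ in \eqref{eqn:envelope} is needed. The term $1/p$ is needed at $R=I$, where $|\gamma_3|\asymp\eta\asymp1/p$ for $p\le m/2$.

\subsection{Proof of Proposition~\ref{prop:examples}}
Since $\nu\ge m/2$, Lemma~\ref{lem:null} gives $\sigma\asymp\tau$, $\eta\asymp\e$, and $(-1)^r\kappa_r(T_I)\asymp p^2/m^r$.

In case (a), we have $\|R\|\op=1+(b-1)\rho$, $q_i=(b-1)\rho^2$, and $\tr(A^3)=p(b-1)(b-2)\rho^3$. Therefore $\tau^2\asymp d_2/m\asymp pb/m$ and $\e\asymp\sqrt{b/(mp)}$. Moreover,
\[
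d_3+3d_2=d_2\big\{(b-1)\rho(2-3\rho)+3-2\rho\big\}\ \ge\ \tfrac12d_2\|R\|\op.
\]
Proposition~\ref{prop:leading} now gives $-\Delta_3\gtrsim\tau^3\e$ for large $m$. As $\kappa_3(T_I)$ is also negative, we get $|\gamma_3|\asymp\e$, and Corollary~\ref{cor:exact} proves (a).

For $R=R_p(\rho)$, the following relations hold as $p\to\infty$, uniformly for $\rho$ in compact subsets of $(0,1)$ and for $r=2,3,4$:
\[
\tr(A^r)\sim(p\rho)^r,\qquad q_i\sim p\rho^2,\qquad (RA^2)_{ii}\sim p^2\rho^3,\qquad \|R\|_F^2\sim p^2\rho^2.
\]
The null cumulants are negligible here. Thus $\sigma^2\sim2p^2\rho^2/m$, and
\[
\gamma_3=\sqrt{2/m}\,\big(3\rho-2+o(1)\big),\qquad \gamma_4=\frac2m\big(6-24\rho+20\rho^2+o(1)\big).
\]
Since $\eta\asymp m^{-1/2}$, part (b) follows from Corollary~\ref{cor:exact}. The cumulant $\gamma_3$ is continuous in $\rho$, so it has a zero $\rho_{m,p}$ tending to $2/3$. At this zero, $\gamma_4\sim-20/(9m)$, and the same corollary gives (c).\qed

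\section{Outline of the proofs of Theorems~\ref{thm:rate} and~\ref{thm:edgeworth}}\label{sec:outline}

\noindent\textbf{Scale parameters.} Write $\alpha=m/2$ and $\lambda=\|R\|\op\ge1$. We have $\|R\|_F^2=p+\|A\|_F^2\le p\lambda^2$, and hence $m^2\tau^2\le mp\lambda^2$. Together with \eqref{eqn:epsdef}, \eqref{eqn:envelope} and \eqref{eqn:taudef}, this yields
\begin{equation}\label{eqn:scales}
\frac\lambda m=\tau\e,\qquad \tau\ge\frac1m,\qquad \frac1m\le\e\le\frac2{\sqrt p}.
\end{equation}

\noindent\textbf{Wishart representation.} Let $S$ be the average of $m$ independent matrices $gg^\top$ with $g\sim N(0,I_p)$. Let $u_1,\dots,u_p$ be the columns of $R^{1/2}$, so that
\[
u_i^\top u_j=R_{ij}\qquad\text{and}\qquad\sum_iu_iu_i^\top=R.
\]
The matrix $\widehat R$ has the law of the correlation matrix of $R^{1/2}SR^{1/2}$. We may therefore take
\begin{equation}\label{eqn:rep}
T_R=\log\det S-\sum_{i=1}^p\log(1+y_i),\qquad y_i=u_i^\top(S-I)u_i.
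\end{equation}
By rotation invariance, the joint law of $(\det S,y_i)$ does not depend on $R$. This shows that $\mu$ does not depend on $R$, and that
\begin{equation}\label{eqn:Delta2}
\Delta_2=\sum_{i\ne j}\cov\big(\log(1+y_i),\log(1+y_j)\big).
\end{equation}

\noindent\textbf{Polynomial surrogate.} Given an integer $N\ge4$, let $K=10N$, and let $f(y)=\sum_{k=1}^K(-1)^{k-1}y^k/k$. Define
\[
U=\log\det S-\tr(S-I),\qquad V_R=\sum_{i=1}^pf(y_i)-\tr(S-I),\qquad \widetilde T_R=U-V_R.
\]
For $y>-1$, we have $|\log(1+y)-f(y)|\lesssim|y|^{K+1}(1+|\log(1+y)|)$. Also, $1+y_i$ has the law of $\chi^2_m/m$. It follows that $\|T_R-\widetilde T_R\|_N\lesssim m^{1-5N}$. The Bartlett decomposition (Lemma~\ref{lem:wishart}) gives the crude bound $\|T_R\|_N\lesssim p\log m\le m^2$. Using the multilinearity of cumulants, H\"older's inequality and $\tau\ge1/m$, we obtain
\begin{equation}\label{eqn:surrogate}
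\|T_R-\widetilde T_R\|_1\lesssim\tau m^{-2N},\qquad |\kappa_r(T_R)-\kappa_r(\widetilde T_R)|\lesssim\tau^rm^{-2N}\quad(r\le N).
\end{equation}
The same bounds hold with $T_I$ and $\widetilde T_I$ on the left. Here and below, $\tau$, $\e$ and $\sigma$ always refer to the given matrix $R$.

\medskip
\noindent\textbf{A decomposition by frequency.} Define
\[
\varphi_R(t)=\E e^{\ii t(T_R-\mu)}\qquad\text{and}\qquad\psi(t)=\varphi_I(t)e^{-\Delta_2t^2/2}.
\]
Section~\ref{sec:null} collects estimates for the explicit function $\psi$, and Section~\ref{sec:cumulants} bounds the differences $\Delta_r$. For a small constant $\theta>0$, we then treat two ranges of frequencies:
\begin{align*}
&\text{Factorization (Section~\ref{sec:low}):}&&\varphi_R(t)\approx\varphi_I(t)\exp\Big(\sum_{r=2}^N\frac{\Delta_r(\ii t)^r}{r!}\Big)&&\text{for }\tau|t|\le\e^{-\theta},\\
&\text{Decay (Section~\ref{sec:high}):}&&\varphi_R(t)\approx0&&\text{for }\e^{-\theta}\le\tau|t|\le\e^{-N}.
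\end{align*}
Both errors are $O(\e^{N-2})$. Section~\ref{sec:inversion} deduces the two theorems by Fourier inversion.

\section{The null distribution and the variance}\label{sec:null}

The estimates in this section rest on the classical beta product, which is analyzed more finely in \cite{Zhao}.

\begin{lemma}\label{lem:null}
The following statements hold for every integer $r\ge2$.
\begin{enumerate}[(a)]
\item We have
\[
(-1)^r\kappa_r(T_I)\asymp\sum_{j=2}^p\frac{j-1}{m(m-j+1)^{r-1}}.
\]
In particular, $|\kappa_r(T_I)|\lesssim\kappa_2(T_I)\nu^{2-r}$ and $|\kappa_3(T_I)|\asymp p^2/(m^2\nu)$.
\item For all real $t$,
\[
\Big|\log\varphi_I(t)-\sum_{j=2}^r\frac{\kappa_j(T_I)(\ii t)^j}{j!}\Big|\le\frac{|\kappa_{r+1}(T_I)|\,|t|^{r+1}}{(r+1)!}.
\]
\item We have $2\|A\|_F^2/m\le\Delta_2\lesssim\|A\|_F^2/m$ and $\tau^2/2\le\sigma^2\lesssim\tau^2m/\nu\lesssim\tau^2/\e^2$. Also, $\eta\lesssim1$.
\item The function $|\psi(t)|$ is non-increasing in $|t|$. It is at most $e^{-\tau^2t^2/8}$ for $|t|\le m/2$, and at most $e^{-\sigma^2t^2/4}$ for $|t|\le\nu/2$.
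\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_j=(m-j+1)/2$. By the Bartlett decomposition, $e^{T_I}$ is a product of independent $\mathrm{Beta}(a_j,\alpha-a_j)$ variables for $2\le j\le p$. Let $\mathsf M$ be the sum of the Lebesgue measures on the intervals $[a_j+l,\alpha+l]$, over $2\le j\le p$ and integers $l\ge0$. This measure is carried by $[\nu/2,\infty)$. The series for the digamma function gives
\[
\log\E e^{\ii tT_I}=\int\Big(\frac1{b+\ii t}-\frac1b\Big)\mathsf M(db).
\]
Consequently,
\begin{equation}\label{eqn:levy}
\kappa_r(T_I)=(-1)^rr!\int\frac{\mathsf M(db)}{b^{r+1}},\qquad \log|\varphi_I(t)|=-\int\frac{t^2\,\mathsf M(db)}{b(b^2+t^2)}.
\end{equation}
Expanding $1/(b+\ii t)$ as a finite geometric series, and using $|b+\ii t|\ge b$, proves (b).

For $b\ge1/2$, we have $\sum_l(b+l)^{-r-1}\asymp b^{-r}$. Also, $\int_{a_j}^\alpha b^{-r}db\asymp a_j^{1-r}(1-a_j/\alpha)$. This gives the first formula in (a). When $r=3$, its right side is $m^{-1}\sum_{k=\nu}^{m-1}(m-k)k^{-2}$. By Chebyshev's sum inequality, this lies between $p/(2m)$ and $p/m$ times $\sum_{k=\nu}^{m-1}k^{-2}\asymp p/(m\nu)$, which completes (a).

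For (c), write $1+y_i=\|g\|^2/m$ and $1+y_j=\|g'\|^2/m$, where $g,g'$ are standard Gaussian vectors in $\R^m$ with cross-covariance $R_{ij}I_m$. The function $\log\|g\|^2$ is even. Its Hermite expansion therefore shows that the covariance in \eqref{eqn:Delta2} is $\sum_{k\ge1}v_kR_{ij}^{2k}$, where $v_k\ge0$ and
\[
\sum_kv_k=\var(\log(1+y_i))\lesssim\frac1m,\qquad v_1\ge\frac{\cov(\log(1+y_i),y_i)^2}{\var(y_i)}=\frac2m.
\]
This proves the bounds on $\Delta_2$. Next, $\sum_j(\alpha-a_j)=p(p-1)/4\ge p^2/8$ and $\sum_l(\alpha+l)^{-3}\ge2/m^2$. Bounding the integrands in \eqref{eqn:levy} by their values at the right endpoints of the intervals gives
\begin{equation}\label{eqn:nulllower}
\kappa_2(T_I)\ge\frac{p^2}{2m^2},\qquad \log|\varphi_I(t)|\le-\frac{p^2t^2}{8m^2}\quad(|t|\le\alpha).
\end{equation}
Hence $\sigma^2\ge\tau^2/2$. The remaining claims in (c) follow from $\kappa_2(T_I)\lesssim p^2/(m\nu)$ and $m/\nu\le p\le4/\e^2$.

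The monotonicity in (d) is clear from \eqref{eqn:levy}. The first bound follows from \eqref{eqn:nulllower} and (c). For the second, use $b^2+t^2\le2b^2$ in \eqref{eqn:levy}.
\end{proof}

\section{Cumulants: Comparison with the null}\label{sec:cumulants}

\begin{proposition}\label{prop:cumulants}
For every integer $r\ge2$, we have $|\Delta_r|\lesssim\tau^r\e^{r-2}$.
\end{proposition}

The proof uses Wishart laws with a varying shape parameter. For real $\beta>(p-1)/2$, let $\E_\beta$ denote expectation when $S$ has density proportional to
\begin{equation}\label{eqn:density}
(\det S)^{\beta-(p+1)/2}e^{-\beta\tr S}
\end{equation}
on the positive definite matrices. Our model corresponds to $\beta=\alpha$. If $P$ is a polynomial, then $\E_\beta P(S)$ is a polynomial in $1/\beta$, by \eqref{eqn:moments} below. We use this polynomial to define $\E_\beta P(S)$ for all complex $\beta\ne0$. Then
\begin{equation}\label{eqn:tilt}
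\E\big[e^{zU}P(S)\big]=\E\big[e^{zU}\big]\,\E_{\alpha+z}P(S)\qquad(\operatorname{Re}z>-\nu/2).
\end{equation}
Indeed, this is immediate from \eqref{eqn:density} for real $z$, and both sides are analytic in $z$. Let $c_s(\beta)$ and $c_s^0(\beta)$ be the $s$th cumulants of $V_R$ and $V_I$ under $\E_\beta$. They are again polynomials in $1/\beta$.

\begin{proof}[Proof of Proposition~\ref{prop:cumulants}]
Take $N\ge r$. By \eqref{eqn:tilt}, the formal cumulant generating series of $\widetilde T_R$ is
\[
\log\E e^{zU}+\sum_{s\ge1}c_s(\alpha+z)\frac{(-z)^s}{s!}.
\]
Lemma~\ref{lem:diagram} below shows that $c_1=c_1^0$. Hence, for any $M\ge r$,
\begin{equation}\label{eqn:DM}
\kappa_r(\widetilde T_R)-\kappa_r(\widetilde T_I)=D_M^{(r)}(0),\qquad D_M(z)=\sum_{s=2}^M(c_s-c_s^0)(\alpha+z)\frac{(-z)^s}{s!}.
\end{equation}
By the same lemma and Cauchy's estimate on the disc $|z|\le\alpha/2$, this derivative is at most a constant times $\sum_{s=2}^r\tau^s\e^{s-2}m^{s-r}$. Since $1/m\le\tau\e$, the result follows from \eqref{eqn:surrogate}.
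\end{proof}

\begin{lemma}\label{lem:diagram}
We have $c_1=c_1^0$. There is a constant $C_0\ge1$, depending only on $K$, such that for all complex $z$ with $|z|\le\alpha/2$ and all $s\ge2$,
\[
|c_1(\alpha+z)-c_1(\alpha)|\le C_0\tau^2|z|,\qquad |c_s(\alpha+z)|+|c_s^0(\alpha+z)|\le s^{C_0s}\tau^s\e^{s-2}.
\]
\end{lemma}

\begin{proof}
For symmetric $B$ near zero, $\log\E_\beta e^{\tr(BS)}=\sum_{l\ge1}\beta^{1-l}\tr(B^l)/l$. Thus the joint cumulant of $\tr(B_1S),\dots,\tr(B_lS)$ is $\beta^{1-l}$ times the sum, over the $(l-1)!$ cyclic orders, of the trace of the product of $B_1,\dots,B_l$. For symmetric matrices indexed by a finite set $\mathcal S$ of \emph{slots}, it follows that
\begin{equation}\label{eqn:moments}
\E_\beta\prod_{h\in\mathcal S}\tr\big(B_h(S-I)\big)=\sum_\pi\beta^{-e(\pi)}\prod_{(h_1\cdots h_l)\in\pi}\tr(B_{h_1}\cdots B_{h_l}).
\end{equation}
The sum is over permutations of $\mathcal S$ without fixed points, the product is over cycles, and $e(\pi)$ is $|\mathcal S|$ minus the number of cycles.

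The polynomial $V_R$ is a combination of the $K+1$ terms $\sum_iy_i,\dots,\sum_iy_i^K$ and $\tr(S-I)$, with coefficients bounded by one. Expand its $s$th cumulant by multilinearity, and call the $s$ arguments \emph{vertices}. A vertex of type $\sum_iy_i^k$ has an index $i$ and $k$ slots, each carrying $u_iu_i^\top$. A vertex of type $\tr(S-I)$ has no index and one slot, carrying $I$. The terms of \eqref{eqn:moments} factor over connected components. So the joint cumulant is the sum over those $\pi$ whose cycles connect all $s$ vertices \cite{LeonovShiryaev}. For such $\pi$, we have
\[
s-1\le e(\pi)\le Ks,
\]
because a cycle of length $l$ reduces the number of components by at most $l-1$. There are at most $(K+1)^s(Ks)!$ choices for the vertex types and $\pi$.

Fix one choice, and let $\Sigma(R)$ be the product of traces, summed over all indices. If no vertex has an index, then $\pi$ is a single cycle and $\Sigma(R)=p$. Otherwise, every cycle contains a slot of an indexed vertex, and the identity matrices can be deleted. A cycle with remaining indices $i_1,\dots,i_l$ contributes $R_{i_1i_2}\cdots R_{i_li_1}$. Thus $\Sigma(R)$ is the graph sum of Lemma~\ref{lem:graph} below, for a connected multigraph with at most $s$ vertices. All its degrees are even, so it has no bridge. In every case, $\Sigma(I)=p$ and
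\[
|\Sigma(R)-\Sigma(I)|\le\binom s2\|A\|_F^2\lambda^{s-2}.
\]
This proves that $c_1=c_1^0$, and that for $s\ge2$,
\begin{equation}\label{eqn:coefficients}
(c_s-c_s^0)(\beta)=\sum_{l=s-1}^{Ks}a_{sl}\beta^{-l},\qquad \sum_l|a_{sl}|\le s^{Cs}\|A\|_F^2\lambda^{s-2}.
\end{equation}

When $R=I$, we can write $V_I=\sum_i(f(y_i)-y_i)$, so that every vertex has at least two slots. Every cycle has length at least two, and hence $e(\pi)\ge|\mathcal S|/2\ge s$. Therefore $c_s^0(\beta)$ involves only the powers $\beta^{-l}$ with $s\le l\le Ks$, and its coefficients have absolute sum at most $(K+1)^s(Ks)!\,p$.

Finally, $|\alpha+z|^{-l}\le4^lm^{-l}$. The bounds in the lemma follow from $\|A\|_F^2/m\le\tau^2$, $p/m^2\le\tau^2$, and $1/m\le\lambda/m=\tau\e$.
\end{proof}

\subsection{Graph sums of a correlation matrix}

\begin{lemma}\label{lem:graph}
Let $G$ be a connected multigraph without bridges on the vertices $1,\dots,s$. Then
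\[
\bigg|\sum_{i_1,\dots,i_s=1}^p\ \prod_{\{v,v'\}\in E(G)}R_{i_vi_{v'}}\ -\ p\bigg|\ \le\ \binom s2\|A\|_F^2\lambda^{s-2},
\]
where edges are counted with multiplicity.
\end{lemma}

\begin{proof}
Loops may be deleted, since $R_{ii}=1$. Choose a root vertex. Let $w_G(i)$ be $\lambda^{1-s}$ times the part of the sum in which the root has index $i$, and put $\delta_i=\lambda^{-1}\sum_{j\ne i}R_{ij}^2$. We prove by induction on $s$ that
\begin{equation}\label{eqn:rooted}
|w_G(i)|\le1\qquad\text{and}\qquad|w_G(i)-\lambda^{1-s}|\le\binom s2\delta_i.
\end{equation}
Summing the second inequality over $i$ gives the lemma. The case $s=1$ is trivial.

Let $s\ge2$, and let $B$ be a block of $G$ containing the root. As $G$ has no bridge, $B$ is either a pair of vertices joined by at least two edges, or a $2$-connected multigraph. Choose an edge of $B$ at the root. By Lemma~\ref{lem:st}, the vertices of $B$ can be listed as $v_0,\dots,v_b$ so that $v_0$ is the root, the chosen edge joins $v_0$ to $v_b$, and every other vertex has both an earlier and a later neighbor. Replace the chosen edge with an edge from $v_b$ to a new vertex $v_{b+1}$, which is also assigned the index $i$. Direct all edges of $B$ forward. Each $v_l$ with $1\le l\le b$ then has in-degree $k_l\ge1$ and out-degree $k_l'\ge1$.

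Deleting the edges of $B$ from $G$ leaves connected bridgeless graphs $G_0,\dots,G_b$, rooted at $v_0,\dots,v_b$. Their numbers of vertices $s_0,\dots,s_b$ add up to $s$, and the induction hypothesis applies to each of them.

For $0\le l\le b$, let $\mathcal H_l$ be a tensor product of copies of $\R^p$, with one copy for each edge from $\{v_0,\dots,v_l\}$ to $\{v_{l+1},\dots,v_{b+1}\}$. Let $\omega_l\in\mathcal H_l$ be the unit vector with $u_i$ in every factor. Define $O_l:\mathcal H_{l-1}\to\mathcal H_l$ to act as
\[
\frac1\lambda\sum_{j=1}^pw_{G_l}(j)\,u_j^{\otimes k_l'}\big(u_j^{\otimes k_l}\big)^\top
\]
on the edges at $v_l$, and as the identity on the other factors. Expanding the product of these operators shows that
\begin{equation}\label{eqn:product}
w_G(i)=w_{G_0}(i)\,\langle\omega_b,O_b\cdots O_1\omega_0\rangle.
\end{equation}

For $k\ge1$, the Gram matrix of the vectors $u_j^{\otimes k}$ is the entrywise power $R^{\circ k}$. By the Schur product theorem, $\lambda I-R^{\circ k}=(\lambda I-R)\circ R^{\circ(k-1)}$ is positive semidefinite. Thus
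\begin{equation}\label{eqn:bessel}
\Big\|\sum_jx_ju_j^{\otimes k}\Big\|^2\le\lambda\sum_jx_j^2\qquad(x\in\R^p).
\end{equation}
Since $|w_{G_l}|\le1$, it follows that $\|O_l\|\op\le1$. This proves the first part of \eqref{eqn:rooted}.

For the second part, separate the term $j=i$ in $O_l\omega_{l-1}$. That term is parallel to $\omega_l$, and by \eqref{eqn:bessel}, the other terms add up to a vector of norm at most $\sqrt{\delta_i}$. Likewise, the component of $O_l^\top\omega_l$ orthogonal to $\omega_{l-1}$ has norm at most $\sqrt{\delta_i}$. Also, since $k_l+k_l'\ge2$, the number
\[
o_l=\langle\omega_l,O_l\omega_{l-1}\rangle=\frac1\lambda\sum_jw_{G_l}(j)R_{ij}^{k_l+k_l'}
\]
satisfies $|o_l-\lambda^{-s_l}|\le\{1+\binom{s_l}2\}\delta_i$.

Write $O_l\cdots O_1\omega_0=\zeta_l\omega_l+r_l$ with $r_l\perp\omega_l$. The preceding bounds give $\|r_l\|\le\|r_{l-1}\|+\sqrt{\delta_i}\le l\sqrt{\delta_i}$, and hence
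\[
|\zeta_l-o_l\zeta_{l-1}|=|\langle O_l^\top\omega_l,r_{l-1}\rangle|\le(l-1)\delta_i.
\]
As $|o_l|\le1$, we obtain $|\zeta_b-o_1\cdots o_b|\le\binom b2\delta_i$. Substituting into \eqref{eqn:product} yields
\[
|w_G(i)-\lambda^{1-s}|\le\bigg\{\binom{b+1}2+\sum_{l=0}^b\binom{s_l}2\bigg\}\delta_i.
\]
The expression in braces counts the pairs of vertices lying together in $B$ or in one of the $G_l$. No pair is counted twice, so it is at most $\binom s2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:leading}}\label{sec:leading}

In \eqref{eqn:coefficients}, the terms with $l\ge s$ contribute $O(\tau^r\e^{r-2}/m)$ to \eqref{eqn:DM}. Since $c_s^0$ has no term in $\beta^{1-s}$, the number $a_{s,s-1}$ is the coefficient of $\beta^{1-s}$ in $c_s$. We compute it by applying \eqref{eqn:moments} to
\[
V_R=\tr\big(A(S-I)\big)-\frac12\sum_iy_i^2+\frac13\sum_iy_i^3-\cdots.
\]
A connecting permutation has $e(\pi)=s-1$ exactly when the incidence multigraph between vertices and cycles is a tree. The leaves of this tree must be linear vertices, which carry $A$. Note that $u_i^\top Au_i=q_i$ and $u_i^\top A^2u_i=(RA^2)_{ii}$.

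A single cycle contributes $(s-1)!\tr(A^s)$. For $s=3$, the only other tree has two transpositions meeting at a quadratic vertex. It contributes $3\cdot(-\frac12)\cdot2\sum_iq_i^2$. For $s=4$, there are three other trees:
\begin{itemize}
\item A transposition and a $3$-cycle meeting at a quadratic vertex give $4\cdot(-\frac12)\cdot12\sum_iq_i(RA^2)_{ii}$.
\item Three transpositions forming a path give $6\cdot\frac14\cdot8\sum_{i,j}q_iq_jR_{ij}^2$.
\item Three transpositions meeting at a cubic vertex give $4\cdot\frac13\cdot6\sum_iq_i^3$.
\end{itemize}
In each product, the three numbers account for the positions of the nonlinear vertices, their coefficients, and the choices of $\pi$. Thus $a_{s,s-1}=d_s$ for $s=2,3,4$. By \eqref{eqn:surrogate} and \eqref{eqn:DM}, the result follows on differentiating
\[
\frac{d_2z^2}{2(\alpha+z)}-\frac{d_3z^3}{6(\alpha+z)^2}+\frac{d_4z^4}{24(\alpha+z)^3}
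\]
two, three and four times at $z=0$.\qed

\section{Low frequencies: Factorization}\label{sec:low}

\begin{proposition}\label{prop:low}
For every integer $N\ge4$, there are constants $\theta\in(0,1/(N+1)]$ and $\e_0>0$ such that the following holds. If $\e\le\e_0$ and $\tau|t|\le\e^{-\theta}$, then
\begin{equation}\label{eqn:low}
\varphi_R(t)=\psi(t)\exp\Big(\sum_{r=3}^N\frac{\Delta_r(\ii t)^r}{r!}\Big)+O(\e^{N-2}),
\end{equation}
and the sum in the exponent is $O(\e\tau^3|t|^3)=O(1)$.
\end{proposition}

\begin{proof}
The last assertion follows from Proposition~\ref{prop:cumulants}. For the main one, let $\theta$ be the smaller of $1/(N+1)$ and $1/(6C_0+2)$, and let $M$ be the least even integer with $M\ge\e^{-3\theta}$. We take $\e_0$ small enough for all the steps below. In particular, $M>N$, and $z=\ii t$ satisfies $|z|\le m\e^{1-\theta}\le\alpha/4$.

\medskip
\noindent\emph{Step 1: Truncating the cumulant series.} If $0<x\le2\e^{-\theta}$, then consecutive terms of the sequence $s^{C_0s}\e^{s-2}x^s$, $2\le s\le M$, have ratio at most $2(eM)^{C_0}\e^{1-\theta}\le1/2$. Lemma~\ref{lem:diagram} therefore gives
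\begin{equation}\label{eqn:geometric}
\sum_{s=j}^M\big(|c_s(\beta)|+|c_s^0(\beta)|\big)|w|^s\le2j^{C_0j}\e^{j-2}(\tau|w|)^j
\end{equation}
for $2\le j\le M$, $\beta\in\{\alpha,\alpha+z\}$, and $\tau|w|\le2\e^{-\theta}$. Put $V'=V_R-c_1(\alpha)$, and define the entire function
\[
g_\beta(w)=\exp\Big(\big(c_1(\beta)-c_1(\alpha)\big)w+\sum_{s=2}^M\frac{c_s(\beta)w^s}{s!}\Big).
\]
For $s\le M$, its $s$th Taylor coefficient is $\E_\beta(V')^s/s!$. By \eqref{eqn:geometric} and Lemma~\ref{lem:diagram}, we have $|g_\beta(w)|\le\exp(C\e^{-2\theta})$ on the disc $\tau|w|\le2\e^{-\theta}$.

Call a quantity \emph{negligible} if its modulus is at most $2^{-M}\exp(C\e^{-2\theta})$ for some constant $C$. Such a quantity is $O(\e^N)$. Since $|z|$ is at most half the radius of the disc, Cauchy's estimate shows that both
\begin{equation}\label{eqn:negligible}
\frac{|t|^M\,\E(V')^M}{M!}\qquad\text{and}\qquad g_{\alpha+z}(-z)-\sum_{s<M}\frac{(-z)^s}{s!}\E_{\alpha+z}(V')^s
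\end{equation}
are negligible.

\medskip
\noindent\emph{Step 2: Shifting the shape parameter.} Since $z$ is imaginary, $|e^{zU}|=1$, and the Taylor remainder of $e^{-zV'}$ after $M$ terms is at most $|tV'|^M/M!$. Using \eqref{eqn:tilt} and \eqref{eqn:negligible}, we find that
\[
\E e^{z(U-V')}-\E\big[e^{zU}\big]g_{\alpha+z}(-z)
\]
is negligible. The same argument applies to $V_I$, with a function $g^0_\beta$ in place of $g_\beta$. Since $c_1=c_1^0$, we have $g_{\alpha+z}(-z)=g^0_{\alpha+z}(-z)e^{D_M(z)}$, where $D_M$ is defined in \eqref{eqn:DM}. Also, $|D_M(z)|\lesssim\e^{-2\theta}$, so multiplication by $e^{D_M(z)}$ preserves negligibility. We conclude that
\begin{equation}\label{eqn:factor}
\E e^{z\widetilde T_R}=e^{D_M(z)}\,\E e^{z\widetilde T_I}+O(\e^N).
\end{equation}

\noindent\emph{Step 3: Identifying the exponent.} Put $x=\tau|t|$. By \eqref{eqn:geometric}, the terms of $D_M(z)$ with $s>N$ add up to $O(\e^{N-1}x^{N+1})$. For $s\le N$, expand $(c_s-c_s^0)(\alpha+z)$ to order $N-s$ in $z$. By Cauchy's estimate, the resulting error in $D_M(z)$ is
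\[
O\big(\e^{s-2}x^s(|z|/m)^{N+1-s}\big)=O(\e^{N-1}x^{N+1}),
\]
because $|z|/m\le\e x$. Now use $x^{N+1}\le1/\e$, together with \eqref{eqn:DM} and \eqref{eqn:surrogate}, to obtain
\[
D_M(z)=\sum_{r=2}^N\frac{\Delta_rz^r}{r!}+O(\e^{N-2}).
\]
As $\Delta_2\ge0$, this also shows that $|e^{D_M(z)}|\lesssim1$. By \eqref{eqn:surrogate}, we may then remove both tildes in \eqref{eqn:factor} at a cost of $O(\e^N)$. Multiplying by $e^{-z\mu}$ gives \eqref{eqn:low}.
\end{proof}

\section{High frequencies: Decay}\label{sec:high}

\begin{proposition}\label{prop:high}
Fix $\theta\in(0,1)$ and an integer $N\ge4$. If $\e^{-\theta}\le\tau|t|\le\e^{-N}$, then $|\varphi_R(t)|\lesssim\e^N$.
\end{proposition}

\begin{proof}
We may assume that $\e$ is smaller than any given constant. By \eqref{eqn:surrogate}, it is enough to bound $\E e^{\ii t\widetilde T_R}$. Relabeling the $p$ coordinates does not change the law of $T_R$, so we use the labeling supplied by Lemma~\ref{lem:gradient} below.

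Write $mS=LL^\top$ as in Lemma~\ref{lem:wishart}, and let $\mathcal F$ be generated by the diagonal of $L$. Given $\mathcal F$, the determinant of $S$ is constant, and
\[
P=\frac4\tau\sum_{i=1}^pf(y_i)=\frac4\tau\big(V_R+\tr(S-I)\big)
\]
is a polynomial of degree at most $2K$ in the independent standard normal variables $(L_{jl})_{j>l}$. Let $\nabla P$ be its gradient in these variables. Applying Lemma~\ref{lem:oscillatory} conditionally, at the frequency $-t\tau/4$, gives
\begin{equation}\label{eqn:conditional}
\big|\E e^{\ii t\widetilde T_R}\big|\le\P(\|\nabla P\|<1)+C(\tau|t|)^{-J}\,\E\big[1+\var(P|\mathcal F)\big]^{3J/2},
\end{equation}
where we take $J=\lceil N/\theta\rceil$.

We have $\var(\tr S|\mathcal F)=p(p-1)/m^2\le\tau^2$. Also, $V_R$ is a polynomial of degree at most $2K$ in the Gaussian vectors that define $S$, and $\var(V_R)\lesssim\tau^2$ by Lemma~\ref{lem:diagram}. Hypercontractivity and Jensen's inequality thus give
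\[
\E\big[\var(V_R|\mathcal F)^{3J/2}\big]\le\E|V_R-\E V_R|^{3J}\lesssim\tau^{3J}.
\]
Hence the last term in \eqref{eqn:conditional} is $O(\e^N)$. The first term on the right is $O(\e^N)$ by Lemma~\ref{lem:gradient}.
\end{proof}

\begin{lemma}\label{lem:gradient}
If $\e\le1/6$, the coordinates can be labeled so that $\P(\|\nabla P\|<1)\le Ce^{-c/\e}$.
\end{lemma}

\begin{proof}
Let $[B]_-$ denote the strictly lower triangular part of a matrix $B$. Since $1+y_i=\|L^\top u_i\|^2/m$,
\begin{equation}\label{eqn:gradient}
\nabla P=\frac8{m\tau}\big[(R+W)L\big]_-,\qquad W=\sum_i\big(f'(y_i)-1\big)u_iu_i^\top.
\end{equation}

First consider $Y=\|[RL]_-\|_F$. The Bartlett decomposition gives
\[
\E Y^2=\sum_{j>l}\Big((m-l+1)R_{jl}^2+\sum_{i>l}R_{ji}^2\Big)\ge\sum_{j>l}(m-l+1)R_{jl}^2+\binom p2.
\]
Under a uniformly random labeling, the smaller label in a given pair has mean $(p+1)/3$, and $m+1-(p+1)/3\ge2m/3$. So for some labeling,
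\[
\E Y^2\ge\frac m3\|A\|_F^2+\frac{p^2}4\ge\frac{m^2\tau^2}4.
\]
Represent each diagonal entry of $L$ as the norm of a Gaussian vector. Then $Y$ is a $\lambda$-Lipschitz function of independent standard normal variables. As $\lambda=m\tau\e$, Lemma~\ref{lem:gaussian} gives $\E Y\ge m\tau/2-\lambda\ge m\tau/3$, and
\begin{equation}\label{eqn:Ytail}
\P(Y<m\tau/4)\le e^{-c/\e^2}.
\end{equation}

To control $W$, put
\[
\Lambda=\frac{m^2\tau^2}{\|R\|_F^2}=\frac{p^2+m\|A\|_F^2}{p+\|A\|_F^2},\qquad \delta=\frac1{48}\sqrt{\frac\Lambda m}.
\]
Then $p\le\Lambda\le m$. Since $\|R\|_F^2\le p\lambda^2$, we also have $p\Lambda\ge\e^{-2}$, and hence $\Lambda\ge1/\e$. Consider the event that $\max_i|y_i|\le\delta$ and $\|L\|\op\le3\sqrt m$. By Lemma~\ref{lem:gaussian}, it fails with probability at most
\[
2pe^{-c\Lambda}+e^{-m/2}\le Ce^{-c/\e}.
\]
On this event, $|f'(y_i)-1|\le2\delta$ for all $i$, so that
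\[
\|W\|_F^2=\sum_{i,j}\big(f'(y_i)-1\big)\big(f'(y_j)-1\big)R_{ij}^2\le4\delta^2\|R\|_F^2.
\]
Therefore $\|WL\|_F\le6\delta\sqrt m\,\|R\|_F=m\tau/8$. Combining this with \eqref{eqn:gradient} and \eqref{eqn:Ytail} proves the lemma.
\end{proof}

The next lemma is a non-stationary phase estimate that does not depend on the number of variables. Its proof rotates two independent Gaussian vectors to produce a trigonometric polynomial, a device also used in \cite{Kane}.

\begin{lemma}\label{lem:oscillatory}
Let $P$ be a real polynomial of degree at most $d$, and let $g$ be a standard Gaussian vector. For every integer $J\ge1$ and every $|t|\ge1$,
\[
\big|\E e^{\ii tP(g)}\big|\le\P(\|\nabla P(g)\|<1)+C_{d,J}\big(1+\var P(g)\big)^{3J/2}|t|^{-J}.
\]
\end{lemma}

\begin{proof}
Assume that $\E P(g)=0$. Let $g'$ be an independent copy of $g$, and put $h(\omega)=P(g\cos\omega+g'\sin\omega)$. Each $h(\omega)$ has the law of $P(g)$. The function $h$ is a trigonometric polynomial of degree at most $d$, so its derivatives are bounded by constant multiples of its maximum modulus at $2d+1$ equally spaced points. By hypercontractivity, the variable
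\[
\Xi=1+\max_{j\le3J}\sup_\omega|h^{(j)}(\omega)|
\]
satisfies $\|\Xi\|_q\lesssim(1+\var P(g))^{1/2}$ for every fixed $q$.

Take $\omega=|t|^{-2/3}$, and define
\[
v=t\omega\nabla P(g),\qquad Q=t\sum_{j=2}^{3J-1}\frac{h^{(j)}(0)\omega^j}{j!},\qquad \Pi=\sum_{j<3J}\frac{(\ii Q)^j}{j!}.
\]
Then $|Q|\le|t|^{-1/3}\Xi$, and $th(\omega)$ differs from $tP(g)+\langle v,g'\rangle+Q$ by at most $|t|^{1-2J}\Xi$. It follows that
\begin{equation}\label{eqn:phase}
\big|e^{\ii th(\omega)}-e^{\ii tP(g)}e^{\ii\langle v,g'\rangle}\Pi\big|\le2|t|^{-J}\Xi^{3J}.
\end{equation}

For fixed $g$, the function $\Pi$ is a polynomial in $g'$ of degree at most $3Jd$, and $|\Pi|\lesssim\Xi^{3J}$. The Hermite component of degree $l$ of $e^{\ii\langle v,g'\rangle}$ has squared norm $e^{-\|v\|^2}\|v\|^{2l}/l!$. Hence the Cauchy--Schwarz inequality gives
\[
\big|\E\big(e^{\ii\langle v,g'\rangle}\Pi\,\big|\,g\big)\big|^2\lesssim\E(\Xi^{6J}|g)\,e^{-\|v\|^2}\sum_{l\le3Jd}\frac{\|v\|^{2l}}{l!}.
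\]
On the event $\|\nabla P(g)\|\ge1$, we have $\|v\|\ge|t|^{1/3}$, and the right side is at most a constant times $|t|^{-2J}\E(\Xi^{6J}|g)$. Use this bound and \eqref{eqn:phase} on that event, and use $|e^{\ii th(\omega)}|=1$ on its complement.
\end{proof}

\section{Fourier inversion}\label{sec:inversion}

\subsection{Proof of Theorem~\ref{thm:rate}}

For part (a), we may assume that $\e$ is small. Take $N=4$, let $\theta$ be as in Proposition~\ref{prop:low}, and put $x=\tau|t|$. For $x\le1/(2\e)$, we have $|t|\le m/2$, and so $|\psi(t)|\le e^{-x^2/8}$. We claim that
\[
|\varphi_R(t)-\psi(t)|\lesssim
\begin{cases}
x/\e,&x\le\e^2,\\
\e x^3e^{-x^2/8}+\e^2,&\e^2\le x\le\e^{-\theta},\\
\e^2,&\e^{-\theta}\le x\le1/(2\e).
\end{cases}
\]
The first line holds because both laws are centered with standard deviation $\sigma\lesssim\tau/\e$. The second and third lines follow from Propositions~\ref{prop:low} and~\ref{prop:high}. Lemma~\ref{lem:smoothing}(b), with cutoff $t_0=1/(2\tau\e)$, now bounds the Kolmogorov distance by a constant times $\e+\e^2\log(1/\e)\lesssim\e$.

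For part (b), put $\ell=|\kappa_3(T_I)|/\sigma^3$. By Lemma~\ref{lem:null}(b),
\[
\big|\psi(x/\sigma)-e^{-x^2/2}\big|\le\tfrac16\ell|x|^3e^{-x^2/3}\qquad(|x|\le1/\ell).
\]
Lemma~\ref{lem:smoothing}(a) shows that the standardized law of $T_I+\sqrt{\Delta_2}Z$ is within $C\ell$ of $\Phi$. Combining this with part (a) and $\ell\asymp p^2/(m^2\nu\sigma^3)$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:edgeworth}}

Lemma~\ref{lem:null} and Proposition~\ref{prop:cumulants} give
\[
|\gamma_r|\le\frac{|\kappa_r(T_I)|+|\Delta_r|}{\sigma^r}\lesssim(\nu\sigma)^{2-r}+\e^{r-2}\lesssim\eta^{r-2}.
\]
In particular, $\Psi_k$ and its derivative are uniformly bounded, and we may assume that $\eta$ is small. Take $N=k+4$, and let $\theta$ be as in Proposition~\ref{prop:low}. We bound $\varphi_R(x/\sigma)-\widehat\Psi_k(x)$ on three intervals.

\emph{The interval $0<x\le\eta^{k+1}$.} Both functions equal one at zero and have bounded derivatives, so their difference is $O(x)$.

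\emph{The interval $\eta^{k+1}\le x\le\eta^{-\theta/2}$.} Here $\tau x/\sigma\le\sqrt2\,x\le\e^{-\theta}$. Proposition~\ref{prop:low} and Lemma~\ref{lem:null}(b) give
\[
\varphi_R(x/\sigma)=e^{-x^2/2}\Gamma(1)+O(\eta^{k+2}),\qquad \Gamma(h)=\exp\Big(\sum_{r=3}^N\frac{\gamma_r(\ii x)^r}{r!}h^{r-2}\Big).
\]
The function $\Gamma$ is uniformly bounded on the complex disc $|h|\le\{\eta x(1+x^2)\}^{-1}$, whose radius exceeds two. Its Taylor coefficients up to order $k$ are $P_0(\ii x),\dots,P_k(\ii x)$. Cauchy's estimate therefore yields
\[
|\varphi_R(x/\sigma)-\widehat\Psi_k(x)|\lesssim\eta^{k+1}xe^{-x^2/4}+\eta^{k+2}.
\]

\emph{The interval $\eta^{-\theta/2}\le x\le\eta^{-k-1}$.} Clearly $|\widehat\Psi_k(x)|\lesssim\eta^{k+2}$. Since $\eta^{-\theta/2}/\sigma\le\nu/2$, Lemma~\ref{lem:null}(d) gives $|\psi(x/\sigma)|\le\exp(-\eta^{-\theta}/4)$. If $\tau x/\sigma\le\e^{-\theta}$, then Proposition~\ref{prop:low} shows that $|\varphi_R(x/\sigma)|\lesssim\eta^{k+2}$. Otherwise, the same bound follows from Proposition~\ref{prop:high}, because $\tau x/\sigma\le\sqrt2\,\eta^{-k-1}\le\e^{-N}$.

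Applying Lemma~\ref{lem:smoothing}(a) with cutoff $\eta^{-k-1}$, we conclude that
\[
\sup_x|F_R(x)-\Psi_k(x)|\lesssim\eta^{k+1}+\eta^{k+2}\log(1/\eta)\lesssim\eta^{k+1},
\]
which proves the theorem.\qed

\section{Background results}\label{sec:background}

\begin{lemma}[{\cite[Section 3.2]{Muirhead}}]\label{lem:wishart}
The matrix $S$ has density \eqref{eqn:density} with $\beta=m/2$. For real $\beta>(p-1)/2$ and symmetric $B$ near zero, $\E_\beta e^{\tr(BS)}=\det(I-B/\beta)^{-\beta}$. Moreover, $mS=LL^\top$, where $L$ is lower triangular with independent entries, $L_{jj}\sim\chi_{m-j+1}$, and $L_{jl}\sim N(0,1)$ for $j>l$.
\end{lemma}

\begin{lemma}[{\cite[Chapters III and V]{Petrov}}]\label{lem:smoothing}
Let $F$ be a distribution function, and let $G$ have bounded variation, with $G(-\infty)=0$ and $G(\infty)=1$. Denote their Fourier--Stieltjes transforms by $\widehat F$ and $\widehat G$. There is an absolute constant $C$ such that, for every $t_0>0$,
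\[
\sup_x|F(x)-G(x)|\le C\int_0^{t_0}\frac{|\widehat F(t)-\widehat G(t)|}t\,dt+\frac{Cb}{t_0}
\]
in each of the following cases:
\begin{enumerate}[(a)]
\item $G$ is differentiable and $b=\sup|G'|$;
\item $G$ is a distribution function and $b=\int_0^{t_0}|\widehat G(t)|\,dt$.
\end{enumerate}
\end{lemma}

\noindent Part (b) combines Esseen's smoothing inequality with his bound on the concentration function of $G$.

\begin{lemma}[{\cite[Chapter 5]{Janson}, \cite[Chapters 2 and 6]{Wainwright}}]\label{lem:gaussian}
Let $g$ be a standard Gaussian vector.
\begin{enumerate}[(a)]
\item If $P$ is a polynomial of degree at most $d$ and $q\ge2$, then $\|P(g)\|_q\le C_{d,q}\|P(g)\|_2$.
\item If $Y$ is a $\lambda$-Lipschitz function of $g$, then $\var(Y)\le\lambda^2$ and $\P(Y\le\E Y-x)\le e^{-x^2/(2\lambda^2)}$ for $x>0$.
\item For $0<\delta<1$, we have $\P(|\chi_m^2/m-1|>\delta)\le2e^{-m\delta^2/8}$. Also, $\P(\|S\|\op>9)\le e^{-m/2}$ when $p\le m$.
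\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{LEC}]\label{lem:st}
Let $\{v,v'\}$ be an edge of a finite $2$-connected graph. The vertices can be ordered so that $v$ is first, $v'$ is last, and every other vertex has both an earlier and a later neighbor.
\end{lemma}

\end{document}
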